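\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\ocR}{\overline{\mathcal{R}}}
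\newcommand{\oX}{\overline{X}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\prt}{par}

\title{Prym semicanonical pencils via theta constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maestro P\'erez and Rojas computed the classes in $\ocR_g$ of the divisors $\cT^e_g$ and $\cT^o_g$ of even and odd Prym semicanonical pencils, and proved their irreducibility for $g\neq4$. We give a short proof of both results, uniform in $g\geq3$. The classes are read off from vanishing orders of theta constants, and irreducibility follows from the connectedness of linear sections. No limit linear series or test curves are needed, nor are the analogous theorems for $\cM_g$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq3$, and let $\eta\in JC_2$ be the non-trivial $2$-torsion line bundle defining a double \'etale cover of $C$. A \emph{semicanonical pencil} on $C$ is an even theta-characteristic $L$ with $h^0(L)>0$. It is called \emph{even} or \emph{odd} for the cover according to the parity of $h^0(L\otimes\eta)$. Even pencils produce singular $2$-torsion points on the theta divisor of the Prym variety \cite{mu-prym}, and in this way they enter Beauville's work on the Schottky problem \cite{be}.

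Curves with a semicanonical pencil form a divisor $\cT_g\subset\cM_g$. Teixidor showed that its general point carries only one such pencil \cite{te1}. She then used limit linear series to prove that $\cT_g$ is irreducible and to find its class \cite{te2}. Farkas computed the corresponding class on the moduli space of even spin curves \cite{fa}.

In the moduli space $\cR_g$ of pairs $(C,\eta)$, the preimage of $\cT_g$ is the union of the divisors $\cT^e_g$ and $\cT^o_g$ of covers with an even, respectively odd, semicanonical pencil. We use the same symbols for their closures in $\ocR_g$. The aim of this paper is to give a simpler proof of the following two theorems.

\begin{thmIntr}\label{thmA}
For $g\geq3$, the classes of $\cT^e_g$ and $\cT^o_g$ in $\Pic(\ocR_g)_\bQ$ are
\begin{align*}
[\cT^e_g]&=a\lambda-b_0'\delta_0'-b_0''\delta_0''-b_0^{ram}\delta_0^{ram}-\sum_{i=1}^{g-1}b_i\delta_i-\sum_{i=1}^{\lfloor g/2\rfloor}b_{i:g-i}\delta_{i:g-i},\\
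[\cT^o_g]&=c\lambda-d_0'\delta_0'-d_0''\delta_0''-d_0^{ram}\delta_0^{ram}-\sum_{i=1}^{g-1}d_i\delta_i-\sum_{i=1}^{\lfloor g/2\rfloor}d_{i:g-i}\delta_{i:g-i},
\end{align*}
with coefficients
\begin{align*}
&a=2^{g-3}(2^{g-1}+1), &&c=2^{2g-4},\\
&b_0'=2^{2g-7}, &&d_0'=2^{2g-7},\\
&b_0''=0, &&d_0''=2^{2g-6},\\
&b_0^{ram}=2^{g-5}(2^{g-1}+1), &&d_0^{ram}=2^{g-5}(2^{g-1}-1),\\
&b_i=2^{g-3}(2^{g-i}-1)(2^{i-1}-1), &&d_i=2^{g+i-4}(2^{g-i}-1),\\
&b_{i:g-i}=2^{g-3}(2^{g-1}-2^{i-1}-2^{g-i-1}+1), &&d_{i:g-i}=2^{g-3}(2^{g-1}-2^{i-1}-2^{g-i-1}).
\end{align*}
\end{thmIntr}

\begin{thmIntr}\label{thmB}
The divisors $\cT^e_g$ and $\cT^o_g$ are irreducible for all $g\geq3$.
\end{thmIntr}

These results are due to Maestro P\'erez and Rojas \cite{mr} (see also \cite{ma}), except for irreducibility in genus $4$, which Lahoz, Naranjo and Rojas obtained from a study of the Prym map \cite{lnr}. The proofs in \cite{mr} start from Teixidor's three theorems. The classes are then found with test curves. For irreducibility one shows that every divisor of $\ocR_g$ coming from $\cR_g$ meets $\Delta_1$ when $g\geq5$, and studies the monodromy of the limit semicanonical pencils at a reducible hyperelliptic curve.

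We assume none of Teixidor's theorems, and work instead with the theta constant $\theta_L$. Section~\ref{prelim} describes how it vanishes near smooth and one-nodal curves. In Section~\ref{proofA} this reduces Theorem~\ref{thmA} to a count of characteristics. Theorem~\ref{thmB} is proved in Section~\ref{proofB}. The zero locus of $\theta_L$ is ample on the Satake model of the moduli space of triples $(C,\eta,L)$, so a general curve section of it is connected. Along such a section, two components could be joined only through curves with an elliptic tail, and a permutation of Weierstrass points rules this out. The uniqueness of the pencil, which Theorem~\ref{thmA} requires, comes out as a corollary.

The method used for Theorem~\ref{thmA} is classical. Grushevsky and Salvati Manni \cite[Section~3]{gsm} already computed the weight of the product $F^e$ below and its orders along $\Delta_0'$, $\Delta_0''$ and $\Delta_0^{ram}$, and Basok \cite[Section~5]{ba} derived Farkas' formula from theta functions. The lemmas of Section~\ref{prelim} are also essentially known: see \cite{ha,te1,na} for the infinitesimal computation, \cite{ts} for the square root of $\theta_L$, and \cite{fay,ba} for the degenerations. We include their proofs. Deducing irreducibility from connectedness and local irreducibility is a familiar strategy on Siegel modular varieties \cite{msm}, and elliptic tails and Weierstrass points are used in \cite{te2,mr}. To our knowledge, the argument of Section~\ref{proofB} combining these ideas is new.

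\section{Preliminaries}\label{prelim}

\subsection{Theta-characteristics and theta constants}
We recall some classical facts, for which we refer to \cite{acgh,fay,ha,mu-theta,mu-tata}. A symplectic basis of $H_1(C,\bZ)$ determines normalized differentials $\omega_1,\dots,\omega_g$ and a period matrix $\tau$. It identifies $JC_2$ with $\bF_2^{2g}$, the point $(\tau\alpha+\beta)/2$ corresponding to $(\alpha,\beta)$. It also labels each theta-characteristic $L$ by some $m=(\alpha,\beta)\in\bF_2^{2g}$, so that $L\otimes\eta$ has label $m+\eta$ and the parity of $L$ is $\prt(m)=\alpha\cdot\beta$. Representing the entries of $m$ by $0$ and $1$, put
\[
\theta_m(z,\tau)=\sum_{n\in\bZ^g+\alpha/2}\exp\bigl(\pi\ii\,{}^tn\tau n+2\pi\ii\,{}^tn(z+\beta/2)\bigr),\qquad \theta_L=\theta_m(0,\tau).
\]
By Riemann's theorem, $\theta_m(\cdot,\tau)$ cuts out the reduced divisor $W_{g-1}-L\subset JC$. In particular $\theta_L=0$ if and only if $h^0(L)>0$. If $h^0(L)=1$, the differential
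\[
\omega_L=\sum_j\frac{\partial\theta_m}{\partial z_j}(0,\tau)\,\omega_j
\]
is non-zero, and its divisor is twice the member of $|L|$. By the theta transformation law, $\theta_L^8\,(\omega_1\wedge\dots\wedge\omega_g)^{\otimes4}$ depends only on $(C,L)$. So in families $\theta_L^8$ is a section of $\lambda^{\otimes4}$, where $\lambda$ is the Hodge line bundle.

\begin{rem}\label{witt}
The rule $\eta\mapsto h^0(L\otimes\eta)+h^0(L)\bmod 2$ identifies theta-characteristics with the quadratic forms on $JC_2$ whose polar form is the Weil pairing, and parity with the Arf invariant. The monodromy group of $\cM_g$ on $JC_2$ is the full symplectic group. It is transitive on forms with a given Arf invariant, and by Witt's theorem the stabilizer of a form is transitive on the non-zero vectors with a given value. Hence, in any genus $\geq2$, the moduli space of triples $(C,\eta,L)$ is irreducible once we fix the parities of $L$ and $L\otimes\eta$ and whether $\eta$ is trivial.
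\end{rem}

\begin{ex}\label{hyp}
On a hyperelliptic curve of genus $h$, each Weierstrass point $w$ satisfies $2w\sim g^1_2$, and the sum of all $2h+2$ of them is linearly equivalent to $(h+1)g^1_2$. For $-1\leq r\leq (h-1)/2$, adding $h-1-2r$ distinct Weierstrass points to $r\cdot g^1_2$ gives a theta-characteristic with $h^0=r+1$.
\end{ex}

\subsection{The moduli space \texorpdfstring{$\ocR_g$}{Rg}}\label{Rg}
The space $\ocR_g$ is the normalization of $\ocM_g$ in the function field of $\cR_g$; see \cite[Section~1]{fl}. As usual, divisor classes are taken on the moduli stack. Let $C_0$ be a stable curve with one node, and let $t$ be the plumbing parameter on its Kuranishi space $B$, so that $\{t=0\}$ is the locus of singular curves.

\begin{enumerate}[(1)]
\item Suppose that $C_0$ is obtained from smooth curves $C_1,C_2$ of genera $i,g-i$ by gluing $p_1\in C_1$ to $p_2\in C_2$. The homology of the nearby curves has no monodromy, and we use the union of symplectic bases for $C_1$ and $C_2$. Accordingly we write $\eta=(\eta_1,\eta_2)$ and $L=(L_1,L_2)$. The boundary divisor of $\ocR_g$ is called $\Delta_i$ if $\eta_2$ is trivial, $\Delta_{g-i}$ if $\eta_1$ is trivial, and $\Delta_{i:g-i}$ otherwise. It has local equation $t$. For $i=g/2$ the first two names denote one divisor, which is counted once.

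\item Suppose that $C_0=C'/(p\sim q)$ is irreducible. We take the vanishing cycle as first $a$-cycle and split off the first pair of coordinates, writing $m=(\alpha_1,\beta_1;m')$ and $\eta=(x,y;\eta')$. The monodromy around $t=0$ replaces $y$ by $y+x$. If $x=1$, the boundary divisor is $\Delta_0^{ram}$, with local equation $\sqrt t$. If $x=0$, it is $\Delta_0'$ for $\eta'\neq0$ and $\Delta_0''$ for $\eta'=0$, with local equation $t$.
\end{enumerate}
The classes of these divisors are the $\delta$'s of Theorem~\ref{thmA}. In both cases $\omega_1\wedge\dots\wedge\omega_g$ extends to a generator of $\lambda$ on $B$.

\subsection{Zeros of theta constants}
We begin with smooth curves.

\begin{lem}\label{interior}
Let $C$ be a smooth curve of genus $g\geq2$ and $L$ a theta-characteristic with $n=h^0(L)\geq2$. Extend $L$ over the Kuranishi space $(B,0)$ of $C$.
\begin{enumerate}[{\rm(i)}]
\item The locus where $h^0\geq n$ has codimension at least $n-1$ at $0$.
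\item If $n=2$, then $\theta_L=f^2$ near $0$, with $f$ holomorphic and $df(0)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Near the point $L$ of the relative $\Pic^{g-1}$, the cohomology of a Poincar\'e bundle is computed by an $n\times n$ matrix of holomorphic functions vanishing at $L$. Its determinant cuts out the reduced divisor $W_{g-1}$ on each fiber \cite[Chapter~IV]{acgh}, so it is a unit times the theta function. Restricting to the section defined by $L$, we get a matrix $A$ on $B$ with
\[
\theta_L=\text{unit}\cdot\det A,\qquad \{h^0\geq n\}=\{A=0\}.
\]
For $\xi\in T_0B=H^1(T_C)$, the derivative $dA(\xi)\colon H^0(L)\to H^1(L)=H^0(L)^*$ is the obstruction to extending sections in the direction $\xi$. Represent $\xi$ by a vector field $v(z)\partial_z$ on a punctured disc in $C$. The square root $L$ of the canonical bundle is deformed by regluing with the Lie derivative $s\sqrt{dz}\mapsto(vs'+\frac12v's)\sqrt{dz}$. Hence, up to a sign convention,
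\[
\langle dA(\xi)s_1,s_2\rangle=\Res\,(vs_1'+\tfrac12v's_1)s_2\,dz=\tfrac12\Res\, v(s_1's_2-s_1s_2')\,dz=\tfrac12\langle\xi,\,s_2ds_1-s_1ds_2\rangle.
\]
For $s_1\neq0$, the quadratic differential $s_2ds_1-s_1ds_2=-s_1^2\,d(s_2/s_1)$ is zero only if $s_2\in\bC s_1$. So $n-1$ entries of $A$ have independent differentials, which proves (i).

If $n=2$, the linear part of $A$ is skew-symmetric and non-zero, so $\theta_L$ has multiplicity exactly $2$ at $0$. The same holds at every nearby zero, where $h^0=2$ by parity and semicontinuity. Thus every component of the divisor of $\theta_L$ has multiplicity $2$. It follows that $\theta_L=f^2$, and $f$ has multiplicity $1$ at $0$.
\end{proof}

The following consequences are immediate.

\begin{cor}\label{double}
All theta-characteristics on a general curve have $h^0\leq1$, and those with $h^0\geq4$ occur in codimension at least $3$. For $L$ even, every component of the divisor of $\theta_L$ in the Kuranishi space of a smooth curve has multiplicity $2$.
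\end{cor}

At the boundary we keep the notation of \S\ref{Rg}.

\begin{lem}\label{boundary}
Let $L$ be an even theta-characteristic on the smooth curves near $C_0$.
\begin{enumerate}[{\rm(i)}]
\item If $C_0=C_1\cup C_2$, then $\theta_L$ is holomorphic on $B$ and, for a constant $\gamma\neq0$,
\[
\theta_L=\begin{cases}\theta_{L_1}\theta_{L_2}+O(t)&\text{if $L_1,L_2$ are even,}\\
\gamma\,t\,\omega_{L_1}(p_1)\,\omega_{L_2}(p_2)+O(t^2)&\text{if $L_1,L_2$ are odd.}\end{cases}
\]
The coefficients are functions on $\{t=0\}$, and differentials are evaluated in the plumbing coordinates. The order of $\theta_L$ along $\{t=0\}$ is $0$ in the first case and $1$ in the second.
\item Near a general curve $C_0=C'/(p\sim q)$, the function $|\theta_L|/|t|^{\alpha_1/8}$ is bounded above and below by positive constants.
\end{enumerate}
\end{lem}

\begin{proof}
We use the standard expansions of the period matrix \cite[Chapter~III]{fay}, \cite{ya}.

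In (i), $\tau$ is holomorphic on $B$. At $t=0$ it is block diagonal, with the period matrices of $C_1,C_2$ as blocks. The entries of the off-diagonal block are $\tau_{jk}=\gamma'\,t\,\omega_j(p_1)\omega_k(p_2)+O(t^2)$, with $\gamma'\neq0$. For a block diagonal matrix, $\theta_m(z,\tau)$ is the product of the theta functions of the blocks, which gives the first case. In the second case $\theta_m(0,\tau)$ vanishes on all block diagonal matrices, and the heat equation $2\pi\ii\,\partial\theta_m/\partial\tau_{jk}=\partial^2\theta_m/\partial z_j\partial z_k$ $(j\neq k)$ gives the linear term. The leading coefficients are generically non-zero by Corollary~\ref{double}.

In (ii), $\exp(2\pi\ii\tau_{11})$ is a unit times $t$, and the other entries of $\tau$ are holomorphic. At $t=0$ they form the period matrix $\tau'$ of $C'$ and the vector $z=\int_p^q(\omega_2,\dots,\omega_g)$. So the term of index $n$ in the theta series has order $n_1^2/2$ in $t$. If $\alpha_1=0$, then $m'$ is even and $\theta_L$ tends to $\theta_{m'}(0,\tau')$, which is non-zero by Corollary~\ref{double}.

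If $\alpha_1=1$, the terms with $n_1=\frac12$ and with $n_1=-\frac12$ have equal sums, since $m$ is even. The coefficient of $t^{1/8}$ is therefore a unit times $\theta_{m'}(z/2,\tau')$. For general $C'$ this is not identically zero in $(p,q)$. Indeed, if $m'$ is even it is non-zero at $q=p$. If $m'$ labels an odd theta-characteristic $L'$, its derivative in $q$ at $q=p$ is $\frac12\omega_{L'}(p)$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{proofA}

For $(C,\eta)\in\cR_g$, let $F^e$ (resp.\ $F^o$) be the product of the $\theta_L^8$ over all even $L$ such that $L\otimes\eta$ is even (resp.\ odd). Write $F$ for either product, $N$ for its number of factors and $\cT$ for the corresponding divisor $\cT^e_g$ or $\cT^o_g$. Then $F$ is a section of $\lambda^{\otimes4N}$, and it extends to $\ocR_g$ by Lemma~\ref{boundary} and normality.

Exactly one factor of $F$ vanishes at a general point of $\cT$. This is Corollary~\ref{unique} below, whose proof does not use the present section. By Corollary~\ref{double}, $F$ vanishes to order $16$ along $\cT$, and so
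\begin{equation}\label{class}
[\cT]=\frac N4\,\lambda-\frac1{16}\sum_\Delta\ord_\Delta(F)\,[\Delta],
\end{equation}
where $\Delta$ runs over the boundary divisors. It remains to count factors.

Let $\eta\neq0$ be a $2$-torsion point in genus $h\geq1$. The function $m\mapsto\prt(m)+\prt(m+\eta)$ is affine and non-constant, so twisting by $\eta$ changes the parity of half of the $4^h$ theta-characteristics. Among these it exchanges the even ones with the odd ones, so there are
\[
u_h=4^{h-1}
\]
of each parity. There are $2^{h-1}(2^h+1)$ even and $2^{h-1}(2^h-1)$ odd theta-characteristics in all. Hence $2^{h-1}(2^{h-1}+1)$ remain even, and the number that remain odd is
\[
v_h=2^{h-1}(2^{h-1}-1).
\]
In particular $N=2^{g-1}(2^{g-1}+1)$ for $F^e$ and $N=4^{g-1}$ for $F^o$, which gives $a$ and $c$.

Let $\nu$ be the number of factors of $F$ that vanish along $\Delta$. Over reducible curves, these are the factors with $L_1$ and $L_2$ odd. Such a factor belongs to $F^o$ if exactly one of $L_1,L_2$ changes parity under $\eta$, and to $F^e$ otherwise. This gives the first two rows of the table below, where $j=g-i$.

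Over irreducible curves, the vanishing factors are those with $\alpha_1=1$. Since $m$ is even we have $\beta_1=\prt(m')$, so they are indexed by $m'\in\bF_2^{2g-2}$. For $\eta=(x,y;\eta')$,
\[
\prt(m+\eta)=(1+x)(\prt(m')+y)+\prt(m'+\eta').
\]
As a function of $m'$, this is affine and non-constant for $\Delta_0'$. It is identically $1$ for $\Delta_0''$, where $y=1$. It equals $\prt(m'+\eta')$ for $\Delta_0^{ram}$. This gives the other three rows. The last column comes from Lemma~\ref{boundary} and the local equations in \S\ref{Rg}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\Delta&\nu\text{ for }F^e&\nu\text{ for }F^o&\ord_\Delta(F)/16\\\hline
\Delta_i&v_i(u_j+v_j)&u_i(u_j+v_j)&\nu/2\\
\Delta_{i:j}&u_iu_j+v_iv_j&u_iv_j+v_iu_j&\nu/2\\
\Delta_0'&2^{2g-3}&2^{2g-3}&\nu/16\\
\Delta_0''&0&2^{2g-2}&\nu/16\\
\Delta_0^{ram}&2^{g-2}(2^{g-1}+1)&2^{g-2}(2^{g-1}-1)&\nu/8
\end{array}
\]
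Substituting in \eqref{class} gives the coefficients of Theorem~\ref{thmA}.\qed

\section{Proof of Theorem \ref{thmB}}\label{proofB}

Fix a parity. Let $X$ be the coarse moduli space of triples $(C,\eta,L)$ with $(C,\eta)\in\cR_g$, $L$ an even theta-characteristic and $L\otimes\eta$ of the fixed parity. It is irreducible by Remark~\ref{witt}. The locus $D=\{\theta_L=0\}\subset X$ is non-empty by Example~\ref{hyp} and has pure dimension $3g-4$. It dominates $\cT^e_g$ or $\cT^o_g$, so it suffices to prove that $D$ is irreducible.

Call a theta-characteristic \emph{simple} if its linear system is empty or consists of a single reduced divisor. For either parity, this is a Zariski open condition.

\begin{lem}\label{monodromy}
On a general curve of genus $h\geq2$ all theta-characteristics are simple. Moreover, let $C'$ be any smooth curve of genus $h$, let $\eta'\in JC'_2$, and let $L'$ be a simple odd theta-characteristic with divisor $p_1+\dots+p_{h-1}$. Then the monodromy of the family of all such triples, based at $(C',\eta',L')$, is transitive on the points $p_j$.
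\end{lem}

\begin{proof}
By Remark~\ref{witt}, triples with $L'$ odd form three irreducible families: either $\eta'$ is trivial, or it is non-trivial with $L'\otimes\eta'$ even, or it is non-trivial with $L'\otimes\eta'$ odd. Take a hyperelliptic curve with Weierstrass points $p_1,\dots,p_{h-1},r_1,\dots,r_{h+3}$, and put $L'=\cO(p_1+\dots+p_{h-1})$. By Example~\ref{hyp}, $L'$ is simple, and the choices
\[
\eta'=\cO,\qquad\eta'=\cO(r_1-r_2),\qquad\eta'=\cO(r_1+r_2-r_3-r_4)
\]
give one triple in each family. Indeed, $L'\otimes\eta'$ has no sections for the second choice, and it is $\cO(r_5+\dots+r_{h+3})\neq L'$ for the third.

So in each family the triples with $L'$ simple form a dense, connected open set. Together with Corollary~\ref{double}, this proves the first assertion, and it reduces the second to the three examples. In those, we can permute the branch points under the $p_j$ arbitrarily by moving them in $\bP^1$, keeping the branch points under the $r_k$ fixed. This brings $(C',\eta',L')$ back to itself.
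\end{proof}

Let $\oX$ be the normalization of $\ocM_g$ in the function field of $X$. The section $\theta_L^8$ extends to $\oX$ by Lemma~\ref{boundary} and normality. Consider a curve $E\cup_pC'$, where an elliptic curve $E$ is attached at a point $p$ of a smooth curve $C'$ of genus $g-1$. Since homology has no monodromy around it, a point of $\oX$ above this curve is given by pairs $\eta=(\eta_E,\eta')$ and $L=(L_E,L')$, and a neighborhood of that point is a finite quotient of the Kuranishi space.

Call a point of $\oX$ \emph{good} in either of the following cases:
\begin{itemize}
\item it lies in $X$ and $h^0(L)\leq2$;
\item its curve is $E\cup_pC'$ as above and $L'$ is simple.
\end{itemize}
Let $Z$ be the set of good points where $\theta_L^8$ vanishes, with the classical topology.

\begin{lem}\label{label}
Each point $x\in Z\cap X$ lies on a unique irreducible component $\kappa(x)$ of $D$, and $\kappa$ extends to a locally constant function on $Z$.
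\end{lem}

\begin{proof}
At $x\in Z\cap X$, the zero set of $\theta_L$ in the Kuranishi space is smooth by Lemma~\ref{interior}(ii). So $\kappa$ is well defined and locally constant on $Z\cap X$.

By Lemma~\ref{boundary}(i), the other points $x\in Z$ are the good boundary points with $L_E$ and $L'$ odd, the point $p\in C'$ being arbitrary. Let $p_1+\dots+p_{g-2}$ be the divisor of $L'$. Since $\omega_{L_E}$ has no zeros, on the Kuranishi space we have
\[
\theta_L=tG,\qquad G|_{t=0}=\text{unit}\cdot\omega_{L'}(p).
\]
If $p$ is none of the $p_j$, then $G$ is a unit and $D$ has no points near $x$.

If $p=p_j$, then $G|_{t=0}$ is a unit times $w^2$, where $w$ is a coordinate on $\{t=0\}$ defining the locus $p=p_j$. No component of the divisor of $G$ lies in $\{t=0\}$, so each has multiplicity $2$ by Corollary~\ref{double}. Hence $G=f^2$, and $f|_{t=0}$ is a unit times $w$. The hypersurface $\{f=0\}$ is therefore smooth, and meets $\{t=0\}$ along $\{w=0\}$. It follows that $x$ lies in the closure of exactly one component of $D$, and that this component is the same for all nearby boundary points with $p=p_j$.

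Now let $x$ be any boundary point of $Z$. Moving the node to $p_j$, with all other data fixed, selects a component of $D$. We have just seen that it does not change when $x$ and $p_j$ vary continuously. By Lemma~\ref{monodromy} it is independent of $j$, and we call it $\kappa(x)$. Then $\kappa$ is locally constant along the boundary, and all points of $D$ near $x$ lie on $\kappa(x)$. So $\kappa$ is locally constant on $Z$.
\end{proof}

We use two standard global results.
\begin{enumerate}[(a)]
\item The Torelli map extends to a morphism from $\ocM_g$ to the Satake compactification of $\cA_g$. It sends a stable curve to the Jacobian of its normalization, and $\lambda$ is the pullback of an ample $\bQ$-line bundle (\cite{nam}, \cite[Chapter~XIV]{acg}).
\item If $V$ is an irreducible projective variety and $\psi\colon V\to\bP^n$ is a morphism, then the preimage of every linear subspace of codimension less than $\dim\psi(V)$ is connected (\cite[Theorem~2.1]{fula}, \cite[Theorem~3.3.3]{la}).
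\end{enumerate}

\begin{prop}\label{irred}
The divisor $D$ is irreducible.
\end{prop}

\begin{proof}
By (a), we obtain a morphism $\phi\colon\oX\to\bP^r$ with $\phi^*\cO(1)=\lambda^{\otimes4k}$ for some $k>0$. Its restriction to $X$ has finite fibers, by Torelli's theorem.

We claim that the points which are not good have an image of dimension at most $3g-6$. Inside $X$ this is Corollary~\ref{double}. The divisor $\Delta_0\subset\ocM_g$ has an image of dimension $\dim\cM_{g-1}=3g-6$. For $2\leq i\leq g/2$, the divisor $\Delta_i\subset\ocM_g$ has an image of dimension $\dim(\cM_i\times\cM_{g-i})=3g-6$. Over $\Delta_1\subset\ocM_g$, the value of $\phi$ depends only on the point $(E,C')$ of the irreducible variety $\ocM_{1,1}\times\ocM_{g-1}$, which has dimension $3g-5$. By Lemma~\ref{monodromy}, all points above a dense open subset of this variety are good. This proves the claim.

Let $\Lambda\subset\bP^r$ be a general linear subspace of codimension $3g-5$, and put
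\[
\Gamma=\phi^{-1}(\Lambda)\cap\{\theta_L^{8}=0\}.
\]
By the claim, $\Gamma\subset Z$. Each component of $D$ has an image of dimension $3g-4$, and so meets $\Gamma$. Finally, $\Gamma$ is the preimage of a linear subspace of codimension $3g-4$ under the morphism
\[
(\phi:\theta_L^{8k})\colon\oX\longrightarrow\bP^{r+1},
\]
whose image has dimension $3g-3$. So $\Gamma$ is connected by (b). The function $\kappa$ of Lemma~\ref{label} is therefore constant on $\Gamma$, while every component of $D$ is one of its values there. Hence $D$ has only one component.
\end{proof}

This proves Theorem~\ref{thmB}. We finish by deducing the uniqueness statement used in Section~\ref{proofA}, first proved in \cite[Theorem~2.16]{te1}.

\begin{cor}\label{unique}
Curves with two distinct semicanonical pencils form a locus of codimension at least $2$ in $\cM_g$.
\end{cor}

\begin{proof}
Take the fixed parity to be even. The locus in question is the image of the closed subset of $D$ where $h^0(L\otimes\eta)>0$. By Example~\ref{hyp}, a hyperelliptic curve of genus $g$ has theta-characteristics $L$ and $M$ with $h^0(L)=2$ and $h^0(M)=0$. Taking $\eta=M\otimes L^{-1}$ shows that this subset is not all of $D$. Since $D$ is irreducible, the subset has dimension at most $3g-5$.
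\end{proof}

\end{document}
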